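\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\numberwithin{equation}{section}

\newcommand{\CP}{\mathbb{C}P}
\newcommand{\HP}{\mathbb{H}P}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\nn}{\mathfrak{n}}

\begin{document}

\title[Smooth Structures on $\CP^m$ and the Adams Filtration]{Smooth Structures and Tangential Homotopy Types of $\CP^m$ for $m\le 8$ via the Adams Filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kasilingam's diffeomorphism classification of the smooth manifolds that are homeomorphic, or tangentially homotopy equivalent, to $\CP^m$ for $4\le m\le 8$. The classification follows once one computes the stable cohomotopy group of $\CP^m$ and shows that complex conjugation acts on it by $-1$. In the hardest case, $m=8$, the main step is to show that $\CP^8/\CP^3$ carries no nonzero $2$-primary cohomotopy class of Adams filtration greater than three.
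\end{abstract}
\maketitle

\section{Introduction}

An exotic smooth structure on $\CP^m$ is a smooth manifold that is homeomorphic to $\CP^m$ but not diffeomorphic to it. The work of Sullivan \cite{Sul67} and Brumfiel \cite{Bru71} relates such manifolds to the stable cohomotopy of $\CP^m$, and Brumfiel studied the range $m\le 6$. Kawakubo \cite{Kaw68} announced that the inertia group of $\CP^m$ vanishes for $m\le 8$. For the cases $m=3,4$ see also \cite{Kas15}. Recently Hou, Kong and Xu \cite{HKX26} proved that exotic structures exist for a set of $m$ of density one.

The exact count for $5\le m\le 8$ is due to Kasilingam \cite{Kas26}. The purpose of this paper is to give a simpler proof of his three main theorems, which we now state.

\begin{thma}\leavevmode
\begin{enumerate}
\item The exotic smooth structures on $\CP^5$ fall into exactly seven diffeomorphism classes.
\item Those on each of $\CP^6$, $\CP^7$ and $\CP^8$ fall into exactly three.
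\end{enumerate}
\end{thma}

The second theorem concerns the tangential structure set $\mathcal S^t_{\mathrm{Diff}}(\CP^m)$. Its elements are represented by triples $(M,f,\widehat f)$, with $M$ a closed smooth manifold, $f\colon M\to\CP^m$ a homotopy equivalence, and $\widehat f$ a map of stable normal bundles over $f$. Such a triple has a tangential normal invariant $\eta^t([M,f,\widehat f])\in[\CP^m,SF]$.

\begin{thmb}
Let $4\le m\le 8$, and let $[M,f,\widehat f]$ and $[N,g,\widehat g]$ be elements of $\mathcal S^t_{\mathrm{Diff}}(\CP^m)$ with tangential normal invariants $u$ and $v$.
\begin{enumerate}
\item If $m=4,5,6,8$, then $M$ is diffeomorphic to $N$ exactly when $u=\pm v$.
\item If $m=7$, then $M$ is diffeomorphic to $N$ exactly when $u=v$.
\end{enumerate}
\end{thmb}

The third compares the tangential homotopy type with the homeomorphism type.

\begin{thmc}\leavevmode
\begin{enumerate}
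\item If $m=5,6,7$, the closed smooth manifolds tangentially homotopy equivalent to $\CP^m$ are precisely those homeomorphic to $\CP^m$.
\item The tangential homotopy type of $\CP^4$ contains exactly one diffeomorphism class of manifolds not homeomorphic to $\CP^4$.
\item The tangential homotopy type of $\CP^8$ contains exactly two diffeomorphism classes of manifolds not homeomorphic to $\CP^8$.
\end{enumerate}
\end{thmc}

Nearly all of the difficulty lies in the case $m=8$. One must show that the exotic $16$-sphere gives a nonzero class on $\CP^8$, solve an extension problem, and find the action of complex conjugation. In \cite{Kas26} these questions are treated separately. The arguments there use tables of attaching maps, the splitting of $\operatorname{cok}J$ off $F/O$, Toda brackets in the stems $15$ and $16$, the top cell of $\CP^9$, and a cell-by-cell study of $[\mathbb RP^{16},\Top/O]$.

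We need none of these. Lemma~\ref{key} shows that, on $\CP^8/\CP^3$, the class of the exotic $16$-sphere has Adams filtration exactly three and that filtration four is zero. The self-maps $2$ and $C-1$, where $C$ is conjugation, vanish in mod $2$ homology and so raise filtration. They therefore kill every class of filtration three. A class of that filtration is obtained from the twistor map $\CP^7\to\HP^3$, and the same map shows that it comes from a smoothing. The only Toda bracket we use is $\epsilon\in\langle\nu^2,2,\eta\rangle$.

Several ingredients come from earlier work. The reduction to stable cohomotopy is that of Sullivan and Brumfiel. For $m\le 6$ our computation is essentially Brumfiel's \cite[Lemma~I.9]{Bru71}, as proved and corrected in \cite{Kas26}. The use of the quotients $\CP^8/\CP^3$ and $\CP^m/\CP^{m-2}$, and of the vanishing of $[\Sigma\CP^3,F/O]$, also follows \cite{Kas26}. The factorizations in Lemma~\ref{twocell} are a form of the formula in \cite{KMNST01} for twice the identity of a suspended projective plane. Hidden $2$-extensions and cellular filtrations of Ext groups are used in \cite{HKX26}, with $\mathit{tmf}$ and $BP$, to detect classes on the top cell. No result of \cite{Kas26}, \cite{Kaw68} or \cite{HKX26} is assumed below.

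\subsection*{Notation}
\begin{itemize}
\item $\Z_n\{\alpha\}$ is a cyclic group of order $n$ with generator $\alpha$.
\item $[X,Z]$ is the set of based homotopy classes of maps, $\pi_n^s$ is the $n$th stable stem, and $\pi^0(X)$ is the group of stable maps $X\to\Sp^0$. The group $\pi^0(X)$ is finite when $X$ is a connected finite complex.
\item $SO$, $SF$, $F/O$, $\Top/O$ and $F/\Top$ are the usual stable spaces of surgery theory, with their Whitney sum $H$-structures \cite{MM79}. The natural maps are written $J\colon SO\to SF$ and $\phi\colon SF\to F/O$.
\item Translation $u\mapsto 1+u$ identifies the sets $\pi^0(X)$ and $[X,SF]$, naturally in the connected complex $X$. The group law of $[X,SF]$ becomes $u+v+uv$.
\item $y$ is the generator of $H^2(\CP^m)$, and $p\colon\Sp^{2m-1}\to\CP^{m-1}/\CP^k$ is the attaching map of the $2m$-cell. Complex conjugation $C$ acts on every $\CP^m/\CP^k$, with degree $(-1)^j$ on the $2j$-cell.
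\item If $X$ has a single top cell, of dimension $n$, then $f_X\colon X\to\Sp^n$ is the collapse map and $(\alpha)_n=\alpha\circ f_X$. A class keeps its name when it is restricted to a subcomplex or pulled back along a quotient map.
\end{itemize}

\section{Stable Cohomotopy and Concordance Classes of Smooth Structures}\label{sec2}

We begin with three groups of classical facts about spheres.

\smallskip
\noindent\textbf{Stable stems} \cite[Chapters~XIII and XIV]{Tod62}. We have $\pi_4^s=\pi_5^s=\pi_{12}^s=0$, the group $\pi_{15}^s$ has order $960$, and
\begin{gather*}
\pi_2^s=\Z_2\{\eta^2\},\qquad \pi_6^s=\Z_2\{\nu^2\},\qquad \pi_8^s=\Z_2\{\epsilon\}\oplus\Z_2\{\eta\sigma\},\qquad \pi_{10}^s=\Z_2\{\eta\mu\}\oplus\Z_3\{\beta_1\},\\
\pi_{14}^s=\Z_2\{\sigma^2\}\oplus\Z_2\{\kappa\},\qquad \pi_{16}^s=\Z_2\{\eta^*\}\oplus\Z_2\{\eta\rho\}.
\end{gather*}
The products $\eta^3$, $\nu^3$, $\eta^2\mu$, $\alpha_1\beta_1$, $\eta\kappa$ are nonzero, while $\eta\nu=\nu\epsilon=\eta\sigma^2=0$. Also $\langle\nu^2,2,\eta\rangle=\{\epsilon,\epsilon+\eta\sigma\}$.

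\smallskip
\noindent\textbf{The $J$-homomorphism} \cite{Ada66}. For $j>0$, the group $\pi_{2j}(SO)$ is zero unless $4\mid j$, in which case it is $\pi_{2j-1}(SO)\circ\eta\cong\Z_2$. The map $J$ is injective on $\pi_8(SO)$, with image $\{0,\eta\sigma\}$. It is onto in degrees $3$ and $7$, so $\pi_n(F/O)=0$ for $n=3,5,7$. The complex $e$-invariant $e_{\mathbb C}\colon\pi_{15}^s\to\mathbb Q/\Z$ has image of order $480$. It vanishes on any composite of two maps that both induce zero on $\widetilde K^*$ \cite[Proposition~3.2]{Ada66}.

\smallskip
\noindent\textbf{The Adams filtration} \cite{Ada60}, \cite[Chapters~2 and 3]{Rav03}. A stable map has \emph{filtration} at least $r$ if it is a composite of $r$ maps that vanish in mod $2$ homology. Such lower bounds add under composition and smash product. For a finite complex $X$, put
\[
E^{r,n}(X)=\operatorname{Ext}_{\mathcal A}^{r,r+n}\bigl(\mathbb F_2,\widetilde H^*(X;\mathbb F_2)\bigr),\qquad E^{r,n}=E^{r,n}(\Sp^0),
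\]
where $\mathcal A$ is the mod $2$ Steenrod algebra. This is the $E_2$-term of the Adams spectral sequence for stable maps $\Sigma^nX\to\Sp^0$ at the prime $2$, and $d_k$ changes $(r,n)$ by $(k,-1)$. For $r\le2$ and $8\le n\le17$, the nonzero elements of $E^{r,n}$ are exactly
\begin{equation}\label{ext}
h_4\in E^{1,15},\quad h_1h_3\in E^{2,8},\quad h_3^2\in E^{2,14},\quad h_0h_4\in E^{2,15},\quad h_1h_4\in E^{2,16}.
\end{equation}
Moreover $h_0h_3^2\ne0$ in $E^{3,14}$. The elements $\eta\sigma$, $\sigma^2$, $\eta^*$ have filtration $2$, the element $\epsilon$ has filtration $3$, and $\kappa$ and $\eta\rho$ have filtration at least $4$.

\smallskip
Since $Sq^2y^{m-1}=(m-1)y^m$, the top cell of $\CP^m/\CP^{m-2}$ is attached by $\eta$ for $m$ even and trivially for $m$ odd. For even $m$ it follows that $(\alpha\circ\eta)_{2m}$ is null on $\CP^m/\CP^{m-2}$, whatever the target of $\alpha$. Induction over the cells now gives
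\begin{equation}\label{so}
[\CP^m,SO]=0\quad\text{for all }m,\qquad [\CP^8/\CP^4,SO]=0.
\end{equation}
We shall make constant use of the exact sequence
\begin{equation}\label{les}
\pi_{2m}^s\longrightarrow\pi^0(\CP^m/\CP^k)\longrightarrow\pi^0(\CP^{m-1}/\CP^k)\xrightarrow{\ p^*\ }\pi_{2m-1}^s\qquad(0\le k<m),
\end{equation}
in which $p^*(\alpha)_{2m-2}=\eta\alpha$ for even $m$.

\begin{lemma}\label{twocell}
For $m=4,8$, let $W_m=\CP^m/\CP^{m-2}$.
\begin{itemize}
\item[(i)] The group $\pi^0(W_m)$ has order $4$. Its only nonzero element vanishing on the bottom cell is $(\epsilon)_8$ for $m=4$ and $(\eta^*)_{16}$ for $m=8$.
\item[(ii)] There are extensions $s_4\in\pi^0(W_4)$ of $\nu^2$ and $s_8\in\pi^0(W_8)$ of $\sigma^2$ with $C^*s_m=-s_m$.
\item[(iii)] $2s_4=(\epsilon)_8$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) and the existence of extensions follow from the exact sequence
\[
\pi^s_{2m-1}\xrightarrow{\ \eta\ }\pi^s_{2m}\longrightarrow\pi^0(W_m)\longrightarrow\pi^s_{2m-2}\xrightarrow{\ \eta\ }\pi^s_{2m-1}.
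\]

The stable self-map $1+C$ of $W_m$ is null on the bottom cell. Hence $1+C=b\circ f_{W_m}$ for some $b\colon\Sp^{2m}\to W_m$, which has degree $2$ on the top cell. Thus $s_m+C^*s_m=(s_m\circ b)_{2m}$. For $m=4$, choose $s_4=\nu\circ s'$, where $s'\colon W_4\to\Sp^3$ is a stable extension of $\nu$. Then $s'\circ b\in\pi_5^s=0$. For $m=8$, the class $s_8$ has filtration at least $2$, because $E^{r,14}=E^{r,16}=0$ for $r\le1$. The map $b$ has filtration at least $1$. So $s_8\circ b\in\pi_{16}^s$ has filtration at least $3$ and lies in $\{0,\eta\rho\}$. Since $(\eta\rho)_{16}=0$, this proves (ii).

Dually, $f_{W_4}\circ(1-C)=0$. So $1-C$ factors stably through a map $a\colon W_4\to\Sp^6$, which has degree $2$ on the bottom cell. By (ii), $2s_4=s_4-C^*s_4=\nu^2\circ a$. By the definition of the Toda bracket, this is $(w)_8$ for some $w\in\langle\nu^2,2,\eta\rangle$, which proves (iii).
\end{proof}

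From now on we write
\[
V=\CP^6/\CP^3\ \subset\ Y'=\CP^7/\CP^3\ \subset\ Y=\CP^8/\CP^3,\qquad\text{so that }Y/V=W_8.
\]
The twistor map $\CP^7\to\HP^3$ sends a complex line to the quaternionic line it spans. It carries $\CP^3$ to $\HP^1$ and pulls a generator of $H^4(\HP^3)$ back to $\pm y^2$. It therefore induces a map
\[
\tau\colon Y'\longrightarrow\HP^3/\HP^1=\Sp^8\cup\mathbb D^{12}
\]
of degree $\pm1$ on the bottom cell. Since $\epsilon\cdot\pi_3^s=0$ and $\pi_{12}^s=0$, the element $\epsilon$ has a unique extension $\overline\epsilon\in\pi^0(\HP^3/\HP^1)$, and $2\overline\epsilon=0$. We define
\[
z=\tau^*\overline\epsilon\in\pi^0(Y').
\]
Then $2z=0$, and $z$ restricts to $\epsilon$ on the bottom cell. The next lemma is the main step of the paper.

\begin{lemma}\label{key}
The following hold in the $2$-primary part of $\pi^0(Y)$.
\begin{itemize}
\item[(i)] Every class has filtration at least $2$. The class $2s_8$ is nonzero, has filtration exactly $3$, and equals $(\eta^*)_{16}$.
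\item[(ii)] Every class of filtration at least $4$ is zero.
\item[(iii)] There is a class $x$ that restricts to $z$ or to $z+(\kappa)_{14}$ on $Y'$. It satisfies $2x=0$ and $C^*x=x$.
\end{itemize}
\end{lemma}

\begin{proof}
All complexes below have cells only in even dimensions, so their skeletal cofibrations give long exact sequences of Ext groups. If $X$ is any of them, then $E^{0,0}(X)=E^{1,0}(X)=E^{0,1}(X)=0$ by \eqref{ext}. Hence every $2$-primary class $u\in\pi^0(X)$ has filtration at least $2$ and has a leading term $[u]\in E^{2,0}(X)$. The leading term is additive and natural, and it vanishes exactly when $u$ has filtration at least $3$.

For $W_8$ we have the exact sequence
\[
0=E^{1,17}\longrightarrow E^{1,1}(W_8)\longrightarrow E^{1,15}\xrightarrow{\ h_1\ }E^{2,16}\longrightarrow E^{2,0}(W_8),
\]
in which multiplication by $h_1$ is an isomorphism by \eqref{ext}. So $E^{1,1}(W_8)=0$, and the last arrow is zero. The cells of $V$ have dimensions $8,10,12$, and \eqref{ext} has no entry in the stems $9,11,13$. So $E^{r,1}(V)=0$ for $r\le2$. The cofibrations $V\to Y\to W_8$ and $Y'\to Y\to\Sp^{16}$ now give
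\begin{equation}\label{three}
E^{1,1}(Y)=0,\qquad E^{3,0}(W_8)\hookrightarrow E^{3,0}(Y),\qquad E^{2,0}(Y)\hookrightarrow E^{2,0}(Y').
\end{equation}

(i) The element $h_0[s_8]\in E^{3,0}(W_8)$ restricts to $h_0h_3^2\neq0$ on the bottom cell. By \eqref{three}, its image in $E^{3,0}(Y)$ is nonzero. This image is a permanent cycle representing $2s_8$. No differential can hit it, since $E^{1,1}(Y)=E^{0,1}(Y)=0$. Thus $2s_8$ is nonzero on $Y$ and has filtration exactly $3$. By Lemma~\ref{twocell}(i), it follows that $\pi^0(W_8)=\Z_4\{s_8\}$ and $2s_8=(\eta^*)_{16}$.

(ii) Let $u$ have filtration at least $4$. It vanishes on $\Sp^8$, because the nonzero elements of $\pi_8^s$ have filtration at most $3$. Its restriction to $\CP^5/\CP^3$ is therefore $0$ or $(\eta\mu)_{10}$. The latter class does not extend to $V$, as $\eta^2\mu\ne0$. Since $\pi_{12}^s=0$, we conclude that $u$ vanishes on $V$, and so $u$ is a multiple of $s_8$. If $u$ were nonzero, then $2s_8$ would be a multiple of $u$ and would have filtration at least $4$, contrary to (i).

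(iii) The map $p\colon\Sp^{15}\to Y'$ is zero on $\widetilde K^*$ for reasons of parity. Every element of $\pi^0(Y')$ is also zero on $\widetilde K^*$, since it has finite order and $\widetilde K^*(Y')$ is torsion-free. So $p^*\pi^0(Y')$ lies in the kernel of $e_{\mathbb C}$, which has order $2$. As $p^*(\kappa)_{14}=\eta\kappa\ne0$, exactly one of $z$ and $z+(\kappa)_{14}$ extends to $Y$. Let $x$ be an extension. It is $2$-primary because $\pi_{16}^s$ is.

Since $E^{2,12}=0$, the group $E^{2,0}(\HP^3/\HP^1)$ injects into $E^{2,8}$, where $[\epsilon]=0$. Hence $[\overline\epsilon]=0$, and so $[z]=0$. Also $[\kappa]=0$. By the last injection in \eqref{three}, we get $[x]=0$, that is, $x$ has filtration at least $3$. The stable self-maps $2$ and $C-1$ of $Y$ vanish in mod $2$ homology. So $2x$ and $C^*x-x$ have filtration at least $4$, and both are zero by (ii).
\end{proof}

We next pass from the stunted spaces to $\CP^m$ itself.

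\begin{lemma}\label{order}
For $m=4,8$, the class $s_m$ has order $4$ in $\pi^0(\CP^m)$.
\end{lemma}

\begin{proof}
Let $w=\epsilon$ for $m=4$ and $w=\eta^*$ for $m=8$, so that $2s_m=(w)_{2m}$. Suppose that this class is zero on $\CP^m$. Then the map $(w)_{2m}\colon\CP^m/\CP^3\to SF$ factors through $\Sigma\CP^3$. The cells of $\Sigma\CP^3$ have dimensions $3,5,7$, so $[\Sigma\CP^3,F/O]=0$. It follows that $(w)_{2m}\simeq J\circ v$ for some $v\colon\CP^m/\CP^3\to SO$.

For $m=4$ this says that $\epsilon$ is in the image of $J$, which is false. For $m=8$, the map $v$ is null on $\Sp^8$, because $J$ is injective on $\pi_8(SO)$. Then $v$ is null by \eqref{so}. So $(\eta^*)_{16}=0$ on $Y$, contrary to Lemma~\ref{key}(i).
\end{proof}

Since $\eta\beta_1=0$ and $\pi_{12}^s=0$, the element $\beta_1$ has a unique extension $\overline\beta\in\pi^0(\CP^6/\CP^4)$, and $3\overline\beta=0$.

\begin{theorem}\label{groups}
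For $4\le m\le8$, the identification of $\pi^0(\CP^m)$ with $[\CP^m,SF]$ is an isomorphism of groups, and $C^*=-1$ on this group. Explicitly,
\begin{align*}
\pi^0(\CP^4)&=\Z_4\{s_4\},\quad\text{where }2s_4=z,\\
\pi^0(\CP^5)&=\Z_2\{z\}\oplus\Z_2\{(\eta\mu)_{10}\}\oplus\Z_3\{(\beta_1)_{10}\},\\
\pi^0(\CP^6)&=\Z_2\{z\}\oplus\Z_3\{\overline\beta\},\\
\pi^0(\CP^7)&=\Z_2\{z\}\oplus\Z_2\{(\kappa)_{14}\}\oplus\Z_2\{(\sigma^2)_{14}\},\\
\pi^0(\CP^8)&=\Z_2\{x\}\oplus\Z_4\{s_8\},\quad\text{where }2s_8=(\eta^*)_{16}.
\end{align*}
\end{theorem}

\begin{proof}
We apply \eqref{les} with $k=0$.

\emph{The case $m=4$.} As $\eta^3\ne0$ and $\pi_4^s=0$, we have $\pi^0(\CP^2)=0$. So $\pi^0(W_4)$ maps onto $\pi^0(\CP^4)$, and Lemmas~\ref{twocell} and~\ref{order} give the result. In particular $z\ne0$ on $\CP^4$.

\emph{The cases $m=5,6$.} The map $p\colon\Sp^9\to W_4$ is null after projection to $\Sp^8$, so it factors stably through the bottom cell. Since $Sq^4y^3=y^5$, it is $2$-locally an odd multiple of $\nu$ there. Thus $p^*s_4=\nu^3\ne0$, and $\pi^0(\CP^5)$ is generated by $z$, $(\eta\mu)_{10}$ and $(\beta_1)_{10}$.

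The group $\pi^0(\CP^6)$ injects into $\pi^0(\CP^5)$, since $\pi_{12}^s=0$. The class $(\eta\mu)_{10}$ is nonzero and does not extend, since $\eta^2\mu\ne0$. So $\pi^0(\CP^6)$ is generated by $z$ and $\overline\beta$. At the prime $3$ we have $\CP^6/\CP^4\simeq\Sp^{10}\vee\Sp^{12}$, and the $14$-cell is attached to $\Sp^{10}$ by $\pm\alpha_1$, because $\mathcal P^1y^5=5y^7\neq 0$. Hence $p^*\overline\beta=\pm\alpha_1\beta_1\ne0$. Therefore $\overline\beta$ is nonzero on $\CP^6$, and its restriction $(\beta_1)_{10}$ is nonzero on $\CP^5$. Of the generators listed, only $z$ is nonzero on $\CP^4$, so both sums are direct.

\emph{The case $m=7$.} Since $p^*\overline\beta\neq0$, the image of $\pi^0(\CP^7)$ in $\pi^0(\CP^6)$ is $\Z_2\{z\}$. It remains to see that $\pi_{14}^s$ injects. The classes $(\kappa)_{14}$ and $(\kappa+\sigma^2)_{14}$ are nonzero, as $p^*$ sends each to $\eta\kappa$. The class $(\sigma^2)_{14}$ is the restriction of $s_8$. It is nonzero because $s_8$ has order $4$ and so does not come from $\pi_{16}^s$.

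\emph{The case $m=8$.} The image of $\pi^0(\CP^8)$ in $\pi^0(\CP^7)$ omits $(\kappa)_{14}$. It is therefore the subgroup of order $4$ generated by the restrictions of $x$ and $s_8$. The kernel is generated by $(\eta^*)_{16}=2s_8\neq0$. Since $2x=0$, the group is as stated.

\emph{Conjugation.} The map $C^*$ acts by $-1$ on $s_4$, $s_8$ and $x$, by Lemmas~\ref{twocell} and~\ref{key}. For $m=5,7$, the group is generated by the restriction of $x$ and by classes on the top cell, where $C$ has degree $-1$. For $m=6$, it injects into the group for $m=5$. So $C^*=-1$ in every case.

\emph{The group law.} We must show that all products $uv$ vanish. For $m=4$, both factors come from $W_4$, and $W_4\wedge W_4$ is $11$-connected. For $m=5,6,7$, both come from $\CP^m/\CP^3$, whose smash square is $15$-connected. For $m=8$, both come from $2$-primary classes on $Y$. The product of two such classes has filtration at least $4$, and so is zero by Lemma~\ref{key}.
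\end{proof}

Smoothing theory identifies the set $\mathcal C(\CP^m)$ of concordance classes of smooth structures with $[\CP^m,\Top/O]$ for $m\geq3$ \cite{KS77}. To locate it inside $[\CP^m,SF]$, let $\lambda\colon[X,SF]\to[X,F/\Top]$ be the natural homomorphism, and let $T_m$ be its kernel for $X=\CP^m$.

Recall that, for $n>0$, the group $\pi_n(F/\Top)$ is $\Z$, $0$, $\Z_2$, $0$ according as $n\equiv0,1,2,3\pmod4$, and that $\lambda$ is the Kervaire invariant on $\pi^s_{4j+2}$ \cite{KS77,MM79}. By Browder's theorem \cite{Bro69}, this invariant is nonzero exactly on the elements detected by some $h_i^2$. It is therefore nonzero on $\nu^2$ and $\sigma^2$, and zero on $\kappa$ and on $\pi_{10}^s$.

\begin{theorem}\label{conc}
Let $4\le m\le8$.
\begin{itemize}
\item[(i)] The map $\phi_*\colon[\CP^m,SF]\to[\CP^m,F/O]$ is injective, and
\[
\phi_*(T_m)=\operatorname{Ker}\bigl([\CP^m,F/O]\to[\CP^m,F/\Top]\bigr)\cong\mathcal C(\CP^m).
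\]
\item[(ii)] We have $T_m=[\CP^m,SF]$ for $m=5,6$, and
\[
T_4=\Z_2\{z\},\qquad T_7=\Z_2\{z\}\oplus\Z_2\{(\kappa)_{14}\},\qquad T_8=\Z_2\{x\}\oplus\Z_2\{2s_8\}.
\]
\end{itemize}
\end{theorem}

\begin{proof}
(i) This goes back to Brumfiel \cite{Bru71}; we include a proof. Injectivity follows from \eqref{so}. Since $[\Sigma\CP^m,F/\Top]=0$, the group $[\CP^m,\Top/O]$ maps isomorphically onto the displayed kernel. It remains to show that this kernel lies in the image of $\phi_*$, that is, that the map $[\CP^m,\Top/O]\to\widetilde{KO}(\CP^m)$ is zero.

The source is finite, and the target is torsion-free unless $m\equiv1\pmod4$ \cite{Fuj67}. This leaves $m=5$. As $\pi_n(\Top/O)=0$ for $n=2,4,6$, every map $\CP^5\to\Top/O$ factors through $\CP^5/\CP^3\simeq\Sp^8\vee\Sp^{10}$. Its composite to $BO$ is then null, because homotopy spheres are stably parallelizable \cite[Theorem~3.1]{KM63}.

(ii) The odd homotopy groups of $F/\Top$ vanish, so for every $n\geq1$ the sequence
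\[
0\longrightarrow\pi_{2n}(F/\Top)\longrightarrow[\CP^n,F/\Top]\longrightarrow[\CP^{n-1},F/\Top]
\]
is exact. This has two consequences.
\begin{itemize}
\item[(a)] For odd $n$, a class $(w)_{2n}$ lies in $T_n$ exactly when $w$ has Kervaire invariant zero.
\item[(b)] For even $n$, a class lies in $T_n$ exactly when its restriction lies in $T_{n-1}$, because $[\CP^n,SF]$ is finite and $\pi_{2n}(F/\Top)=\Z$.
\end{itemize}
The corresponding sequence for $\HP^3/\HP^1$ shows that $[\HP^3/\HP^1,F/\Top]\cong\Z^2$. So $\lambda(\overline\epsilon)=0$, and $z\in T_m$ for $4\le m\le7$. With Theorem~\ref{groups}, statement (a) now determines $T_5$ and $T_7$, and shows that $(\nu^2)_6\notin T_3$. Statement (b) then determines $T_4$, $T_6$ and $T_8$.
\end{proof}

\section{Diffeomorphism Classes in the Homeomorphism Type of \texorpdfstring{$\CP^m$}{CPm}}\label{sec3}

We now translate the results of Section~\ref{sec2} into statements about manifolds. A homotopy equivalence $f\colon M\to\CP^m$ from a closed smooth manifold has a normal invariant $\nn(f)\in[\CP^m,F/O]$. Since $L_{2m+1}(e)=0$, the surgery exact sequence \cite{Wal99,KS77} gives the following for $m\ge3$.
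\begin{itemize}
\item For a second homotopy equivalence $g\colon N\to\CP^m$, there is a diffeomorphism $h\colon M\to N$ with $g\circ h\simeq f$ if and only if $\nn(f)=\nn(g)$. There is such a homeomorphism if and only if $\nn(f)$ and $\nn(g)$ have the same image in $[\CP^m,F/\Top]$.
\item A class in $[\CP^m,F/O]$ is of the form $\nn(f)$ if and only if its surgery obstruction in $L_{2m}(e)$ is zero. This obstruction depends only on the image of the class in $[\CP^m,F/\Top]$.
\end{itemize}

\begin{proposition}\label{surg}
Let $4\le m\le8$, and let $f\colon M\to\CP^m$ and $g\colon N\to\CP^m$ be homotopy equivalences from closed smooth manifolds.
\begin{itemize}
\item[(i)] If $\nn(f)=\phi_*u$ and $\nn(g)=\phi_*v$, then $M$ is diffeomorphic to $N$ if and only if $u=\pm v$.
\item[(ii)] $M$ is homeomorphic to $\CP^m$ if and only if $\nn(f)\in\phi_*(T_m)$. Every element of $\phi_*(T_m)$ arises in this way.
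\end{itemize}
\end{proposition}

\begin{proof}
Self-maps of $\CP^m$ are classified by their effect on $H^2$, so every self-equivalence is homotopic to the identity or to $C$. Any homeomorphism $h\colon M\to N$ therefore satisfies $f\simeq g\circ h$ or $f\simeq C\circ g\circ h$. Since $C$ is a smooth involution, $\nn(C\circ g)=C^*\nn(g)$. Hence $M$ is diffeomorphic to $N$ if and only if $\nn(f)$ equals $\nn(g)$ or $C^*\nn(g)$. Part (i) follows, because $\phi_*$ is injective and $C^*v=-v$.

Apply the same argument in the topological category, with $g$ the identity of $\CP^m$. It shows that $M$ is homeomorphic to $\CP^m$ exactly when $\nn(f)$ maps to zero in $[\CP^m,F/\Top]$. Every class with this property has zero surgery obstruction. Part (ii) now follows from Theorem~\ref{conc}(i).
\end{proof}

\begin{proof}[Proof of Theorem A]
By Proposition~\ref{surg}, the diffeomorphism classes of smooth manifolds homeomorphic to $\CP^m$ correspond bijectively to $T_m/\{\pm1\}$. By Theorems~\ref{groups} and~\ref{conc},
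\[
T_5\cong\Z_2\oplus\Z_2\oplus\Z_3,\qquad T_6\cong\Z_2\oplus\Z_3,\qquad T_7\cong T_8\cong\Z_2\oplus\Z_2.
\]
The numbers of orbits are $8$, $4$, $4$ and $4$. In each case one orbit is that of the standard $\CP^m$.
\end{proof}

\begin{remark}
For odd $m$, the map $C$ reverses orientation. An oriented manifold homeomorphic to $\CP^m$ then has a unique homotopy class of orientation-preserving equivalences to $\CP^m$. So the oriented diffeomorphism classes correspond to $T_m$ itself: there are $12$ for $m=5$ and $4$ for $m=7$.
\end{remark}

\section{The Tangential Homotopy Type of \texorpdfstring{$\CP^m$}{CPm}}\label{sec4}

The image of $\nn(f)$ in $\widetilde{KO}(\CP^m)$ is, up to sign, the difference of the stable normal bundles $(f^{-1})^*\nu_M$ and $\nu_{\CP^m}$. So $f$ is tangential exactly when $\nn(f)$ lies in the image of $\phi_*$. In that case $\nn(f)=\phi_*\eta^t([M,f,\widehat f])$ for every bundle map $\widehat f$ over $f$ \cite[\S6]{CH15}.

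\begin{proof}[Proof of Theorem B]
We have $\nn(f)=\phi_*u$ and $\nn(g)=\phi_*v$. By Proposition~\ref{surg}(i), $M$ is diffeomorphic to $N$ exactly when $u=\pm v$. For $m=7$, the group $[\CP^7,SF]$ has exponent $2$ by Theorem~\ref{groups}, so the sign may be dropped.
\end{proof}

It remains to decide which tangential normal invariants are realized.

\begin{proposition}\label{real}
Let $K_m$ be the set of $u\in[\CP^m,SF]$ for which $\phi_*u$ has zero surgery obstruction. Then $K_m=[\CP^m,SF]$ for $m=4,5,6,8$, and $K_7=T_7$.
\end{proposition}

\begin{proof}
The class $\phi_*u$ is represented by a degree-one map $M\to\CP^m$ covered by a bundle map $\nu_M\to\nu_{\CP^m}$. For even $m$, its obstruction is one eighth of the difference of the signatures, which is zero by the signature theorem.

For all $m$ we have $T_m\subset K_m$, and this settles $m=5$. For $m=7$, a class outside $T_7$ has the same image in $[\CP^7,F/\Top]$ as $(\sigma^2)_{14}$. The latter is represented by the connected sum of $\CP^7$ with a framed manifold of Kervaire invariant one, so its obstruction is nonzero.
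\end{proof}

\begin{proof}[Proof of Theorem C]
By Proposition~\ref{surg}, the diffeomorphism classes in the tangential homotopy type of $\CP^m$ correspond bijectively to $K_m/\{\pm1\}$. Every smooth manifold homeomorphic to $\CP^m$ occurs among them, and these manifolds form the subset $T_m/\{\pm1\}$. By Theorem~\ref{conc} and Proposition~\ref{real}, we have $K_m=T_m$ for $m=5,6,7$, which is (1). In the remaining cases,
\[
K_4\setminus T_4=\{\pm s_4\},\qquad K_8\setminus T_8=\{\pm s_8\}\cup\{\pm(s_8+x)\}.
\]
The first set is a single orbit and the second consists of two. This proves (2) and (3).
\end{proof}

\end{document}
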